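\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\pcr}{pcr}
\DeclareMathOperator{\ocr}{ocr}
\DeclareMathOperator{\iocr}{iocr}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp bounds on crossing number and bisection width\\ in terms of odd crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd crossing number $\ocr(G)$ is the least number of pairs of edges that cross an odd number of times in a drawing of $G$. We prove that every $n$-vertex graph satisfies $\Cr(G)=O\big(\log n\cdot(\ocr(G)+\sum_v d(v)^2)\big)$, and that the factor $\log n$ is best possible. In particular, among regular graphs of degree at least $8$ with odd crossing number at most $k$, the largest crossing number is $\Theta(k\log k)$. We also determine how much is lost in the inequality between bisection width and crossing number when only odd crossings are counted: the loss is a factor of order $\sqrt{\log n}$. Both questions go back to Pach and T\'oth.
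\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, $d(v)$ is the degree of a vertex $v$, and logarithms are to base $2$. In a \emph{drawing}, vertices are distinct points of the plane and edges are simple arcs that avoid all vertices except their ends. Two edges may share finitely many interior points, each of which is a proper crossing and lies on no third edge. Minimizing over all drawings of $G$, one obtains
\begin{itemize}
\item the \emph{crossing number} $\Cr(G)$, by counting crossings;
\item the \emph{pair crossing number} $\pcr(G)$, by counting pairs of edges that cross;
\item the \emph{odd crossing number} $\ocr(G)$, by counting pairs of edges that cross an odd number of times;
\item the \emph{independent odd crossing number} $\iocr(G)$, by counting only those odd pairs that have no common end.
\end{itemize}
The \emph{convex crossing number} $\Cr^\circ(G)$ is the least number of crossings when the vertices lie on a circle and the edges are chords. Clearly
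$$\iocr(G)\le\ocr(G)\le\pcr(G)\le\Cr(G)\le\Cr^\circ(G).$$

Parity is what algebraic arguments can see of a drawing, so it is important to know how much of the crossing number it retains. By the Hanani--Tutte theorem \cite{Tu}, $\iocr(G)=0$ only if $G$ is planar. Pach and T\'oth \cite{PTa,PTb} proved that $\Cr(G)\le 2\ocr(G)^2$ and raised the following question.

\begin{problem}[Pach--T\'oth]\label{p1}
How much larger than $\ocr(G)$ can $\Cr(G)$ be?
\end{problem}

Pelsmajer, Schaefer and \v{S}tefankovi\v{c} \cite{PSS08} found graphs for which the two numbers differ by a constant factor, and T\'oth \cite{To} improved the factor. A quadratic upper bound in terms of $\iocr$ is proved in \cite{PSS10}. Much better bounds are known if a term depending on the degrees is allowed. Kolman and Matou\v{s}ek \cite{KM} showed that
$$\Cr(G)=O\Big(\log^3 n\cdot\Big(\pcr(G)+\sum_v d(v)^2\Big)\Big),$$
and their method also applies to $\ocr$. Sol\'e-Pi \cite{SP} reduced $\log^3n$ to $\log n$ for $\pcr$. His proof uses separators of string graphs, which are not available when only parities are known.

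Our main result gives the optimal factor for odd crossings.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every graph $G$ with $n\ge2$ vertices satisfies
$$\Cr(G)\le\Cr^\circ(G)\le C\log n\cdot\Big(\iocr(G)+\sum_v d(v)^2\Big).$$
\end{theorem}

With $\Cr(G)$ in place of $\iocr(G)$, the bound on $\Cr^\circ(G)$ is due to Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o \cite{SSSV}. Theorem~\ref{problem} below shows that $\log n$ cannot be replaced by $o(\log n)$, even if one only wants to bound $\Cr$ in terms of $\ocr$. For graphs that are neither very sparse nor very irregular, the degree term disappears and Problem~\ref{p1} is solved up to a constant factor.

\begin{corollary}\label{cor}
Consider the graphs with $n$ vertices, $e\ge4n$ edges and maximum degree at most $(e/n)^2$, for all $n$. The largest crossing number of such a graph with $\ocr(G)\le k$ is $\Theta(k\log k)$ as $k\to\infty$. The same holds with $\iocr$ in place of $\ocr$, and also for the smaller class of regular graphs of degree at least $8$.
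\end{corollary}

Our second result concerns the \emph{bisection width} $b(G)$. This is the least number of edges between the two classes of a partition of $V(G)$ in which both classes have at least $n/3$ vertices. Pach, Shahrokhi and Szegedy \cite{PShS}, and independently S\'ykora and Vrt'o \cite{SV}, proved that
\begin{equation}\label{bis}
b(G)=O\Big(\sqrt{\Cr(G)+\textstyle\sum_v d(v)^2}\Big).
\end{equation}
Chen and Ma \cite{CM} used \eqref{bis} to prove a conjecture of Pach, Spencer and T\'oth. They also answered a question from \cite{PTb} by showing that the exponent $2$ in the degree term is optimal. It remains to understand the other term.

\begin{problem}[see \cite{PTb,KM}]\label{p2}
Does \eqref{bis} hold with a weaker crossing number in place of $\Cr(G)$? If not, how much is lost?
\end{problem}

For $\pcr$ nothing is lost \cite{SP}. For $\ocr$, the method of \cite{KM} loses a factor $\log n$. This version of \eqref{bis} is the tool used in \cite{PT10} to find disjoint edges in topological graphs; see \cite{SZ} for a recent application. We show that the true loss is $\sqrt{\log n}$.

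\begin{theorem}\label{problem}
Every graph $G$ with $n\ge2$ vertices satisfies
\begin{equation}\label{oddbis}
b(G)=O\Big(\sqrt{\log n}\cdot\sqrt{\iocr(G)+\textstyle\sum_v d(v)^2}\Big).
\end{equation}
Conversely, there is a constant $c>0$ such that for every sufficiently large integer $h$, some $8$-regular graph $G$ with $n=h4^h$ vertices satisfies
\begin{equation}\label{example}
b(G)\ge cn,\qquad \Cr(G)\ge cn^2,\qquad \ocr(G)\le\frac{96n^2}{\log n}.
\end{equation}
\end{theorem}

One case of Problem~\ref{p1} is not settled here. We do not prove that $\Cr(G)=O(k\log k)$ when $\sum_v d(v)^2$ is much larger than $k=\ocr(G)$, although we expect this to be true.

In Section~\ref{s2} we construct the graphs of Theorem~\ref{problem} and deduce \eqref{oddbis} from Theorem~\ref{main}. In Section~\ref{s3} we prove Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Odd crossing number and bisection width}\label{s2}

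The graphs in \eqref{example} are abelian covers of an expander, chosen so that the crossings of the base graph cancel modulo $2$. Expansion of random abelian covers is studied in \cite{ACKM}. The counting argument below is the one behind the Gilbert--Varshamov bound for stabilizer codes \cite{CRSS}.

\begin{proof}[Proof of Theorem \ref{problem}]
Inequality \eqref{oddbis} follows from \eqref{bis} and Theorem~\ref{main}, whose proof does not use this section.

For the construction, let $H$ be an $8$-regular graph on $h$ vertices whose second smallest Laplacian eigenvalue is at least an absolute constant $\lambda>0$. Such graphs exist for all large $h$ \cite{Fr}. Put $E=E(H)$ and $r=2h$, so that $|E|=2r$. Fix a drawing of $H$.

We first define a symmetric matrix $B$ over $\F$, indexed by $E$ and with zero diagonal. For independent edges $e,f$, let $B(e,f)$ be the parity of their number of crossings. Use an Euler tour of $H$ to partition $E$ into $r$ pairs of adjacent edges. Regard the entries for these pairs as variables $t_1,\dots,t_r$, and set the remaining entries to $0$. The Pfaffian of $B$ is a multilinear polynomial in which $t_1\cdots t_r$ has coefficient $1$. So we can choose the values $t_i\in\F$ to make $B$ nonsingular. By the normal form for alternating matrices, $\F^E$ then has a basis $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$ with
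\begin{equation}\label{B}
B(e,f)=\sum_{i=1}^r\big(\alpha_i(e)\beta_i(f)+\beta_i(e)\alpha_i(f)\big)\qquad(e,f\in E).
\end{equation}

The matrices $g$ with $gBg^{\mathsf T}=B$ form a symplectic group, which acts transitively on the nonzero vectors of $\F^E$. Applying such a $g$ to the basis preserves \eqref{B}. For uniformly random $g$, a given nonzero vector lies in the span of $g\alpha_1,\dots,g\alpha_r$ with probability $(2^r-1)/(2^{2r}-1)<2^{-r}$. On the other hand, the number of vectors within Hamming distance $h/8$ of the indicator vector of an edge cut of $H$ is at most
$$2^h\sum_{i\le h/8}\binom{4h}{i}\le 2^h(32\mathrm{e})^{h/8}\le 2^{r}.$$
By the union bound, we may assume that
\begin{equation}\label{far}
\text{each nonzero vector spanned by the $\alpha_i$ is at distance over $h/8$ from every cut.}
\end{equation}

Write $\alpha(e)=(\alpha_1(e),\dots,\alpha_r(e))$. Let $G$ have vertex set $V(H)\times\F^r$, and join $(u,x)$ to $(v,x+\alpha(uv))$ for all $uv\in E$ and $x\in\F^r$. We say that this edge \emph{lies over} $uv$. The graph $G$ is simple and $8$-regular, with $n=h4^h$ vertices.

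Next we bound $\ocr(G)$. Draw $G$ close to $H$, placing each vertex $(v,x)$ near $v$ and each edge along the edge over which it lies. If $\tilde e,\tilde f$ lie over independent edges $e,f$, then their number of crossings has parity $B(e,f)$. Now, for each edge $\tilde e$ lying over $e$, and each vertex $(v,x)$ not on $\tilde e$ with $\sum_i\beta_i(e)x_i=1$, pull a thin finger of $\tilde e$ around $(v,x)$. This changes the crossing parity of $\tilde e$ with precisely the edges at $(v,x)$. Self-crossings of an edge can be smoothed away without changing any parity.

Suppose that $\tilde e,\tilde f$ lie over independent edges $e,f$. The second coordinates of the two ends of $\tilde f$ differ by $\alpha(f)$. Hence the fingers of $\tilde e$ change the parity of the pair by $\sum_i\beta_i(e)\alpha_i(f)$, and those of $\tilde f$ change it by $\sum_i\beta_i(f)\alpha_i(e)$. By \eqref{B}, the pair now crosses evenly. So every odd pair lies over two edges of $H$ that have a common end. As $\log n\le3h$, this gives
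$$\ocr(G)\le h\binom{8\cdot2^r}{2}\le\frac{32n^2}{h}\le\frac{96n^2}{\log n}.$$

It remains to show that $G$ is an expander. For each $\xi\in\F^r$, the functions of the form $(v,x)\mapsto g(v)(-1)^{\xi\cdot x}$ form an invariant subspace for the Laplacian of $G$. These subspaces are orthogonal and span all functions. On the subspace belonging to $\xi$, the Rayleigh quotient is $Q/\sum_v g(v)^2$, where
$$Q=\sum_{uv\in E}\big(g(u)-(-1)^{\xi\cdot\alpha(uv)}g(v)\big)^2.$$
For $\xi=0$ we recover the Laplacian of $H$.

Let $\xi\ne0$. Normalize $g$ so that $\sum_vg(v)^2=h$, and let $a$ be the mean of $|g|$. Then
$$Q\ge\sum_{uv\in E}\big(|g(u)|-|g(v)|\big)^2\ge\lambda\sum_v\big(|g(v)|-a\big)^2=\lambda h(1-a^2).$$
If $a<3/4$, then $Q\ge7\lambda h/16$. Otherwise at most $16Q/\lambda$ vertices have $|g(v)|<1/2$. Compare the vector $\xi\cdot\alpha$ with the cut between $\{g\ge0\}$ and $\{g<0\}$. An edge on which they differ either has an end with $|g|<1/2$ or contributes at least $1$ to $Q$. So \eqref{far} yields $h/8\le Q+128Q/\lambda$.

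In both cases $Q/h$ is at least a positive constant. Therefore the second smallest Laplacian eigenvalue of $G$ is at least some constant $\lambda'>0$, and $b(G)\ge2\lambda'n/9$. Finally, \eqref{bis} gives $\Cr(G)=\Omega(n^2)$.
\end{proof}

\begin{remark}
By \eqref{oddbis}, every $n$-vertex graph of bounded degree and linear bisection width has $\iocr(G)=\Omega(n^2/\log n)$. Thus the least possible odd crossing number of a bounded-degree expander has order $n^2/\log n$. The pair crossing number of such a graph is always $\Omega(n^2)$ \cite{SP}.
\end{remark}

\section{Proofs of main results}\label{s3}

Let $G=(V,E)$. We call $T\colon V\times V\to\F$ a \emph{tournament} if $T(u,v)+T(v,u)=1$ whenever $u\ne v$. Its diagonal values are arbitrary. For any two edges, possibly adjacent or equal, put
$$M(uv,xy)=T(u,x)+T(u,y)+T(v,x)+T(v,y).$$
For $A\subseteq V$, let $W(A)$ be the number of ordered pairs $(e,f)$ of edges of $G[A]$ with $M(e,f)=1$.

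If $T$ comes from a linear order of $V$, then two independent edges have $M=1$ exactly when they cross in the corresponding convex drawing. A general tournament may thus be viewed as a convex drawing modulo $2$. Theorem~\ref{main} is the combination of the next two statements. The first produces such an object at the cost of one logarithm. The second turns it into a real convex drawing at the cost of a constant.

\begin{lemma}\label{tour}
Every graph with $n\ge2$ vertices has a tournament with
$$W(V)=O\Big(\log n\cdot\Big(\iocr(G)+\sum_vd(v)^2\Big)\Big).$$
\end{lemma}

\begin{theorem}\label{round}
For every graph $G$ and every tournament on its vertices,
$$\Cr^\circ(G)=O\Big(W(V)+\sum_vd(v)^2\Big).$$
\end{theorem}

For Lemma~\ref{tour} we need the tree embedding theorem of Fakcharoenphol, Rao and Talwar \cite{FRT}. We state it in the form obtained by averaging and by removing Steiner points as in \cite{Gu}.

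\begin{theorem}[\cite{FRT,Gu}]\label{FRT}
Let $\ell$ be a metric on a set $V$ of $n\ge2$ points, and let $E$ be a set of pairs of points. There is a tree $\tau$ with vertex set $V$ such that
$$\sum_{uv\in E}\ell_\tau(u,v)=O(\log n)\sum_{uv\in E}\ell(u,v),$$
where $\ell_\tau(u,v)$ is the sum of $\ell(x,y)$ over the edges $xy$ of the path from $u$ to $v$ in $\tau$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{tour}]
We may assume that $G$ is connected. Indeed, tournaments on the components can be combined using a linear order of the components, and then $M(e,f)=0$ for edges in different components.

Take a drawing with $\iocr(G)$ independent odd pairs. We may assume that it is polygonal and that all vertices, bends and crossings have distinct abscissae. Let $\omega(u,v)=1$ if $u$ is strictly to the left of $v$, and $\omega(u,v)=0$ otherwise. Let $X(e,v)$ be the parity of the number of points of $e$ vertically above $v$. Extend both functions bilinearly over $\F$, and for $P,Q\in\F^E$ define
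\begin{equation}\label{I}
I(P,Q)=X(P,\partial Q)+X(Q,\partial P)+\omega(\partial P,\partial Q),
\end{equation}
where $\partial(uv)=u+v$. Note that $I(P,Q)=0$ if $\partial P=\partial Q=0$.

For independent edges $e=uv$ and $f=xy$, the value $I(e,f)$ is the parity of their number of crossings. This is the classical description of crossing parities, as in \cite{Tu}. To check it, sweep a vertical line across the plane and count modulo $2$ the pairs $p\in e$, $q\in f$ on the line with $p$ above $q$. The count changes by $1$ at each crossing of $e$ and $f$, and does not change at bends. At $x$ it changes by $X(e,x)$. At $u$ it changes by the number of points of $f$ below $u$, which is $X(f,u)+\omega(u,x)+\omega(u,y)$ modulo $2$. The same holds at $y$ and $v$. These changes sum to zero, as required.

For an edge $g$, let $\rho(g)\ge1$ be the number of edges that share an end with $g$ (including $g$ itself) or cross it oddly. Then $\rho(g)$ bounds the number of edges $f$ with $I(g,f)=1$, and also the number with $I(f,g)=1$. Moreover,
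$$\sum_g\rho(g)\le2\iocr(G)+\sum_vd(v)^2.$$

Apply Theorem~\ref{FRT} to the shortest path metric $\ell$ of $G$ with edge lengths $\rho$. Replace each edge of $\tau$ by a shortest path of $G$ between its ends. Fix a root $o$, and let $P_v\in\F^E$ be the sum of these paths along the route from $o$ to $v$ in $\tau$. Thus $\partial P_v=o+v$. For $e=uv\in E$ put $Q_e=P_u+P_v$. The common part of the two routes cancels, so
\begin{equation}\label{stretch}
\sum_{e\in E}\sum_{g\in Q_e}\rho(g)\le\sum_{uv\in E}\ell_\tau(u,v)=O(\log n)\sum_g\rho(g).
\end{equation}

Define $T(u,v)=I(P_u,P_v)$ for $u\ne o$, and $T(o,v)=1$ for all $v$. If $u,v,o$ are distinct, then \eqref{I} gives
$$T(u,v)+T(v,u)=\omega(o+u,o+v)+\omega(o+v,o+u)=1.$$
Since $P_o=0$, we also have $T(v,o)=0$ for $v\ne o$. Hence $T$ is a tournament. The constant row $T(o,\cdot)$ cancels in the definition of $M$, so $M(e,f)=I(Q_e,Q_f)$.

Finally, $e+Q_e$ and $f+Q_f$ have zero boundary. Expanding $I(e+Q_e,f+Q_f)=0$ gives
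$$M(e,f)=I(e,f)+I(Q_e,f)+I(e,Q_f).$$
The first term is nonzero for at most $\sum_g\rho(g)$ pairs $(e,f)$. For each of the other two terms, the number of such pairs is at most the left side of \eqref{stretch}.
\end{proof}

We turn to Theorem~\ref{round}. Fix $G$ and $T$. For $S\subseteq A\subseteq V$, let $\delta_AS$ be the set of edges between $S$ and $A\setminus S$, and write $\delta S=\delta_VS$.

We will partition $V$ recursively. Plain recursive bisection would lose another logarithm, because the same pairs with $M=1$ would pay for the cuts at every level. To avoid this, we charge each step only to pairs that it separates. The source of these pairs is the following lemma, which says that a tournament on a well-connected graph cannot be simple. For an edge $f=xy$ of $G[A]$, put
$$J_f=\{z\in A: T(x,z)\ne T(y,z)\}.$$
Then $\delta_AJ_f$ is exactly the set of edges $e$ of $G[A]$ with $M(f,e)=1$.

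\begin{lemma}\label{product}
Let $\nu$ be a nonnegative weight function on $A$ with total weight $N>0$, and suppose that $\nu(v)\le N/12$ for all $v$. Write $\|S\|=\min\{\nu(S),\nu(A\setminus S)\}$. If $\|S\|\le\lambda|\delta_AS|$ for all $S\subseteq A$, then
$$\sum_{f\in E(G[A])}\|J_f\|\ge\frac{N^2}{24\lambda}.$$
\end{lemma}

\begin{proof}
Extend the formula for $M$ to arbitrary pairs of vertices. For distinct vertices $v,v',z,z'$, the tournament property gives
$$M(vv',zz')+M(vz,z'v')+M(vz',v'z)=1.$$
Choose these four vertices independently according to $\nu/N$. They are distinct with probability at least $1/2$, so by symmetry $M(vv',zz')=1$ with probability at least $1/6$.

Let $S=\{u\in A:T(u,z)\ne T(u,z')\}$. Given $z$ and $z'$, the event $M(vv',zz')=1$ says that $S$ contains exactly one of $v,v'$. This has probability at most $2\|S\|/N$. Hence $\mathbb E\|S\|\ge N/12$, and so $\mathbb E|\delta_AS|\ge N/(12\lambda)$. An edge $f$ of $G[A]$ belongs to $\delta_AS$ exactly when $J_f$ contains exactly one of $z,z'$. This has probability at most $2\|J_f\|/N$. Summing over $f$ proves the lemma.
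\end{proof}

A probability measure $\mu$ on $A$ is \emph{$x$-linked} if every $S\subseteq A$ with $|\delta_AS|<x$ has $\mu(S)<1/3$ or $\mu(S)>2/3$. In the next lemma we improve a partition until the edges between its parts are well linked, an idea also used in \cite{RST}. Here the linkedness must survive the deletion of all edges inside any one part.

\begin{lemma}\label{cross}
Let $x>0$ and $K\ge1$. Suppose that $G[A]$ has maximum degree at most $x/16$, and let $\mu$ be an $x$-linked measure on $A$. Suppose that $A$ has a partition whose parts $P$ satisfy
$$\mu(P)<\tfrac13,\qquad|\delta_AP|\le\tfrac x4,\qquad\sum_P|\delta_AP|\le Kx.$$
Then $A$ has a partition $\cP$ into at least two parts such that
$$\sum_{P\in\cP}|\delta_AP|\le Kx\qquad\text{and}\qquad W(A)-\sum_{P\in\cP}W(P)\ge\frac{x^2}{6(21K)^2}.$$
\end{lemma}

\begin{proof}
Let $\psi(t)=t+4K\max\{0,t-x/4\}$. The slopes of $\psi$ lie between $1$ and $5K$. Among all partitions of $A$ into parts of measure less than $1/3$, choose $\cP$ to minimize $\sum_P\psi(|\delta_AP|)$. By hypothesis the minimum is at most $Kx$. In particular, $|\delta_AP|\le x/2$ for every $P\in\cP$.

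Let $\nu(v)$ be the number of edges from $v$ to other parts of $\cP$. Its total weight is $N=\sum_P|\delta_AP|\le Kx$. Some union of parts has measure between $1/3$ and $2/3$, so at least $x$ edges join different parts. Thus $N\ge2x$, and $\nu(v)\le N/12$ for all $v$.

\medskip\noindent\emph{Claim. Let $J\subseteq A$ and $P\in\cP$. If $j$ is the number of edges of $\delta_AJ$ that do not lie inside $P$, then $\|J\|\le21Kj$.}

\medskip
If $j\ge x/2$, then $\|J\|\le N/2\le Kj$. So assume that $j<x/2$. Each of the sets $J\cup P$ and $(A\setminus J)\cup P$ is left by at most $|\delta_AP|+j<x$ edges of $G[A]$. Their measures add up to $1+\mu(P)<4/3$. One of them therefore has measure less than $2/3$, and hence less than $1/3$. Replacing $J$ by its complement if necessary, we may assume that $\mu(J\cup P)<1/3$.

Form a competing partition by replacing $P$ with $J\cup P$ and every other part $Q$ with $Q\setminus J$, discarding empty sets. If $j_Q$ edges of $\delta_AJ$ lie inside $Q$, then
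$$|\delta_A(Q\setminus J)|=|\delta_AQ|+j_Q-\nu(Q\cap J).$$
So the term of $Q$ in the objective grows by at most $5Kj_Q-\nu(Q\cap J)$, while the term of $P$ grows by at most $5Kj$. As $\sum_{Q\ne P}j_Q\le j$, minimality gives $\nu(J\setminus P)\le10Kj$.

An edge counted by $\nu(J\cap P)$ either has its other end in $J\setminus P$, or is one of the $j$ edges in the claim. Hence $\nu(J\cap P)\le\nu(J\setminus P)+j$. It follows that $\nu(J)\le21Kj$, which proves the claim.

\medskip
By the claim, Lemma~\ref{product} applies with $\lambda=21K$. For each edge $f$ of $G[A]$, apply the claim once more to $J_f$, taking for $P$ the part containing both ends of $f$ if there is one, and any part otherwise. We obtain at least $\|J_f\|/\lambda$ edges $e$ of $G[A]$ such that $M(f,e)=1$ and no part contains both $e$ and $f$. Therefore
$$W(A)-\sum_{P\in\cP}W(P)\ge\frac1\lambda\sum_f\|J_f\|\ge\frac{N^2}{24\lambda^2}\ge\frac{x^2}{6\lambda^2}.\qedhere$$
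\end{proof}

To apply Lemma~\ref{cross}, we use carving width \cite{ST}. A \emph{carving} of $A$ is the family of all sets that appear when one starts from $A$ and repeatedly splits a set into two nonempty \emph{children} until only singletons remain. Let $w(A)$ be the minimum, over all carvings of $A$, of the largest value of $|\delta_AB|$ for a member $B$. Put $w(\emptyset)=0$. Restricting a carving shows that $w(B)\le w(A)$ for $B\subseteq A$. The following two facts are standard.

\begin{lemma}\label{carve}
\begin{enumerate}
\item[(a)] Suppose that the vertices of $A$ have nonnegative weights, each at most $t/3$, with sum $t>0$. Then some $B\subseteq A$ with $|\delta_AB|\le w(A)$ has weight between $t/3$ and $2t/3$.
\item[(b)] Let $x>0$. If $w(A)>4x$ and $G[A]$ has maximum degree at most $x/16$, then $A$ has an $x$-linked measure $\mu$ with $\mu(v)\le1/48$ for all $v$.
\end{enumerate}
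\end{lemma}

\begin{proof}
(a) In an optimal carving, start at $A$ and pass to the heavier child until the weight is at most $2t/3$.

(b) Suppose that there is no such measure. We show that any $B\subseteq A$ with $|B|\ge2$ and $|\delta_AB|\le4x$ splits into two nonempty sets that are each left by at most $4x$ edges. This contradicts $w(A)>4x$.

If $|\delta_AB|\le3x$, split off one vertex. Otherwise let $\mu$ be the distribution of the end in $B$ of a random edge of $\delta_AB$. Then $\mu(v)\le1/48$ for all $v$, so $\mu$ is not $x$-linked. Take $S$ with $|\delta_AS|<x$ and $1/3\le\mu(S)\le2/3$. The sets $B\cap S$ and $B\setminus S$ are nonempty, and each is left by at most $\frac23\cdot4x+x<4x$ edges.
\end{proof}

The next lemma provides a cheap partition that either has many parts of large width or separates many pairs.

\begin{lemma}\label{dich}
There is an absolute constant $K\ge1$ with the following property. If $w=w(A)>0$ and $G[A]$ has maximum degree at most $w/80$, then $A$ has a partition $\cP$ into at least two parts such that $\sum_{P\in\cP}|\delta_AP|\le Kw$ and
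$$\text{either}\quad\sum_{P\in\cP}w(P)^2\ge3w^2\qquad\text{or}\quad W(A)-\sum_{P\in\cP}W(P)\ge\frac{w^2}{K}.$$
\end{lemma}

\begin{proof}
Put $x=w/5$, $y=x/24$ and $q=3\cdot120^2$, so that $qy^2=3w^2$. Fix an optimal carving of $A$, and start with $R=A$. While $w(R)>y$ and fewer than $q$ steps have been made, perform the following step. Choose a minimal member $B$ of the carving with $w(B\cap R)>y$, and remove the set $B\cap R$ from $R$.

The removed set sends at most $w$ edges to the rest of $R$. By the minimality of $B$, the children of $B$ divide the removed set into two sets of width at most $y$. At most $w$ edges join these two sets.

Suppose that $q$ steps are made. Then the removed sets, together with the final $R$ if it is nonempty, form a partition with $\sum_P|\delta_AP|\le2qw$ and $\sum_Pw(P)^2\ge qy^2$. This is the first alternative.

Otherwise, dividing each removed set in two gives a partition of $A$ into at most $2q+1$ sets of width at most $y$, with $\sum_P|\delta_AP|\le4qw$. Take $\mu$ from Lemma~\ref{carve}(b), and define
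$$t(P)=|\delta_AP|+x\mu(P).$$
Initially $t(P)\le(20q+1)x$ for every part. We refine the partition until $t(P)\le x/4$ for every part.

Let $P$ be a part with $t(P)>x/4$. Give each $v\in P$ weight equal to $x\mu(v)$ plus the number of edges of $\delta_AP$ at $v$. These weights have sum $t(P)$, and each is at most $x/48+x/16\le t(P)/3$. By Lemma~\ref{carve}(a), we can split $P$ into two sets $P'$, each of width at most $y$, with
$$t(P')\le\tfrac23t(P)+y\le\tfrac56t(P).$$
After a bounded number of rounds, every part has $t(P)\le x/4$. The number of parts is then bounded by an absolute constant. Hence Lemma~\ref{cross} applies with an absolute constant, and it gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
For nonempty $A\subseteq V$, define $\varphi(A)=0$ if $|A|=1$, and otherwise
$$\varphi(A)=\min_{\cP}\bigg\{\Big(\sum_{P\in\cP}|\delta P|\Big)^2+\sum_{P\in\cP}\varphi(P)\bigg\},$$
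where $\cP$ ranges over the partitions of $A$ into at least two parts.

We first check that $\Cr^\circ(G)\le\varphi(V)$. Follow optimal partitions recursively, and order $V$ so that every set that occurs is an interval. Two edges $v_1v_3$ and $v_2v_4$ cross in the resulting convex drawing if $v_1<v_2<v_3<v_4$. Consider the step at which $v_2$ and $v_3$ are put into different parts $P$ and $P'$. Then $v_2v_4\in\delta P$ and $v_1v_3\in\delta P'$. So the square in the definition of $\varphi$ bounds the number of crossings assigned to this step.

Let $D(A)=\sum_{v\in A}d(v)^2$ if $|A|\ge2$, and $D(A)=0$ for singletons. Put $U(A)=W(A)+D(A)$. Take $K$ from Lemma~\ref{dich}, put $L=21K$, and let $C$ be a sufficiently large absolute constant. We prove by induction on $|A|$ that
\begin{equation}\label{ind}
\varphi(A)+L^2w(A)^2\le9|\delta A|^2+C\,U(A).
\end{equation}
The case $A=V$ gives the theorem.

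Inequality \eqref{ind} is trivial for singletons. Let $|A|\ge2$, and write $w=w(A)$ and $\beta=|\delta A|$. For a partition $\cP$ of $A$, put $s=\sum_P|\delta_AP|$, so that $\sum_P|\delta P|=\beta+s$. By induction, it suffices to find a partition into at least two parts for which
\begin{equation}\label{step}
(\beta+s)^2+9\Big(\sum_P|\delta P|^2-\beta^2\Big)+L^2\Big(w^2-\sum_Pw(P)^2\Big)\le C\Big(U(A)-\sum_PU(P)\Big).
\end{equation}
Note that $W(A)\ge\sum_PW(P)$ and $D(A)\ge\sum_PD(P)$ for every such partition, and that $\sum_P|\delta P|^2\le(\beta+s)^2$.

\medskip\noindent\emph{Case 1: some $v\in A$ has degree $d=d(v)\ge\frac1{80}\max\{w,\beta/L\}$.}
Take the parts $\{v\}$ and $A\setminus\{v\}$. Then $s\le2d$, so the left side of \eqref{step} is at most
$$10(80L+2)^2d^2+(80L)^2d^2\le Cd^2.$$
The right side is at least $Cd^2$, since $D(\{v\})=0$.

\medskip\noindent\emph{Case 2: there is no such vertex, and $\beta>Lw$.}
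Weight each vertex of $A$ by the number of edges of $\delta A$ at it. Every weight is at most $\beta/3$. Lemma~\ref{carve}(a) splits $A$ into two parts, each of weight at most $2\beta/3$, with at most $w$ edges between them. As $w<\beta/21$, we have $(\beta+s)^2\le2\beta^2$ and
$$\sum_P|\delta P|^2\le\tfrac59\beta^2+2\beta w+2w^2\le\tfrac23\beta^2.$$
The left side of \eqref{step} is at most $2\beta^2-3\beta^2+\beta^2=0$.

\medskip\noindent\emph{Case 3: there is no such vertex, and $\beta\le Lw$.}
Now every vertex of $A$ has degree less than $w/80$, and in particular $w>0$. Take $\cP$ from Lemma~\ref{dich}. Since $s\le Kw$, the first two terms of \eqref{step} add up to at most
$$\beta^2+20\beta s+10s^2\le(L^2+20LK+10K^2)w^2\le2L^2w^2.$$
In the first alternative of Lemma~\ref{dich}, the third term is at most $-2L^2w^2$, and \eqref{step} follows. In the second alternative, the left side is at most $3L^2w^2$ and the right side is at least $Cw^2/K$. So \eqref{step} holds once $C\ge3KL^2$.
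\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem~\ref{round} to the tournament given by Lemma~\ref{tour}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $G$ have $e\ge4n$ edges and maximum degree $\Delta\le(e/n)^2$. Every regular graph of degree at least $8$ has these properties. Suppose that $\iocr(G)\le k$, which holds in particular if $\ocr(G)\le k$.

Deleting one edge from each independent odd pair of a drawing leaves a planar graph, by the Hanani--Tutte theorem. Hence $k\ge e-3n\ge n$. The same argument for a random induced subgraph, in which each vertex is kept with probability $p=4n/e$, gives $p^4k\ge p^2e-3pn$. This is the familiar bound $k\ge e^3/(64n^2)$. Therefore
$$\sum_vd(v)^2\le2e\Delta\le128k,$$
and Theorem~\ref{main} yields $\Cr(G)=O(k\log k)$.

For the lower bound, let $k$ be large, and choose the largest $h$ for which $n=h4^h$ satisfies $96n^2/\log n\le k$. Increasing $h$ by one multiplies $n$ by at most $8$. Hence $k=O(n^2/\log n)$, and so $k\log k=O(n^2)$. The $8$-regular graph of Theorem~\ref{problem} has $\iocr(G)\le\ocr(G)\le k$ and $\Cr(G)\ge cn^2=\Omega(k\log k)$.
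\end{proof}

\end{document}
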